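\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RG}{(\R^n,\gamma_n)}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dg}{\,d\gamma_n}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ornstein--Uhlenbeck embeddings of every order]{Optimal Sobolev embeddings of every order\\ for the Ornstein--Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

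\begin{abstract}
We characterize the rearrangement-invariant spaces $X$ and $Y$ over the Gauss space, in dimension $n\ge2$, such that $\|\nabla^k u\|_Y\le c\|(-\mathcal L)^\alpha u\|_X$, where $\mathcal L$ is the Ornstein--Uhlenbeck operator. All integers $k\ge0$ and all real $\alpha>0$ are covered, including the critical value $\alpha=k/2$. The best constant is comparable, uniformly in $n$, $X$ and $Y$, with that of a one-dimensional inequality for an explicit integral operator. The case $k=0$, $\alpha=1$ is the reduction principle of Cianchi, Musil and Pick. Optimal target and domain spaces follow. In particular, the Gaussian Riesz transform of order $k$ has $L^p$ norm comparable to $p+(p-1)^{-\max\{1,k/2\}}$ for all $k\ge1$ and $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the inequalities
\begin{equation}\label{main}
\|\nabla^k u\|_{Y\RG}\le c\,\|(-\mathcal L)^\alpha u\|_{X\RG}
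\end{equation}
for functions $u$ with mean value zero. Here $\gamma_n$ is the standard Gauss measure, $\mathcal L=\Delta-x\cdot\nabla$ is the Ornstein--Uhlenbeck operator, $k\ge0$ is an integer, $\alpha>0$, and $X$, $Y$ are rearrangement-invariant spaces. The tensor $\nabla^ku$ is measured in the Hilbert--Schmidt norm, and $\nabla^0u=u$.

Cianchi, Musil and Pick \cite[Theorem 4.1]{CMP} settled the case $k=0$, $\alpha=1$. They showed that \eqref{main} then holds if and only if the operator
\begin{equation}\label{CMPop}
g\mapsto\frac1{s\ell(s)}\int_0^sg(r)\,dr+\int_s^1\frac{g(r)}{r\ell(r)}\,dr,
\qquad \ell(s)=1+\log\frac1s,
\end{equation}
maps $X(0,1)$ into $Y(0,1)$, with constants independent of $n$. They also gave some estimates for $\nabla u$, but no characterization.

For other values of $k$ and $\alpha$, the results that we know of concern particular families of spaces. When $k=0$, the logarithmic gain of integrability in Zygmund spaces goes back to Bakry and Meyer \cite{BM}, and Qiu and Roberto \cite{QR} found the asymptotics of the best constant in $L^p$ as $p\to1$ and $p\to\infty$. Fractional Dirichlet problems are treated by symmetrization in \cite{FSV}. When $\alpha=k/2$ and $X=Y=L^p$, inequality \eqref{main} is Meyer's theorem \cite{Mey} on the Riesz transform $R_k=\nabla^k(-\mathcal L)^{-k/2}$; see also \cite{Pis}, and \cite{Shi} for Orlicz spaces. The norm of $R_1$ has order $p+(p-1)^{-1}$ \cite{Arc,LC}. The obstacle method of Ouyang, Spector and Stockdale \cite{OSS} has lately produced dimension-free weak type bounds for $R_1$ \cite{GM} and for $R_2$ \cite{CCLZ}. From the latter, Chen, Chewi, Lu and Zhang \cite{CCLZ} obtained the sharp order $(p-1)^{-k/2}$ for even $k$ and $p\le2$. For odd $k\ge3$, composing these bounds gives the exponent $(k+1)/2$, which turns out to be too large.

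We prove a reduction principle, Theorem \ref{T:red}, for the whole family \eqref{main}. If $\alpha<k/2$, the inequality never holds. If $\alpha\ge k/2$ and $n\ge2$, it is equivalent to the boundedness, on nonincreasing functions, of an explicit operator $S$, and the two best constants agree up to factors depending only on $k$ and $\alpha$. Nothing is assumed about $X$ and $Y$. For example, let $\alpha=1$. Then $S$ is \eqref{CMPop} for $k=0$, while for the gradient and the Hessian $Sg(s)$ equals, respectively,
\[
\frac1s\int_0^s\frac{g(r)}{\sqrt{\ell(r)}}\,dr+\frac1{\sqrt{\ell(s)}}\int_s^1\frac{g(r)}{r\sqrt{\ell(s/r)}}\,dr
\qquad\text{and}\qquad
\frac1s\int_0^sg(r)\,dr+\int_s^1\frac{g(r)}r\,dr .
\]
In dimension one the principle remains true for $k=0$. For $k\ge1$ the condition is still sufficient there, but need not be necessary (Example \ref{Ex}), and we do not characterize that case.

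The proof in \cite{CMP} uses level sets and the isoperimetric inequality. We follow instead Calder\'on's scheme \cite{Cal}, and determine how large $\int_B|\nabla^ku|\dg$ can be when $|(-\mathcal L)^\alpha u|\le\chi_A$, in terms of the measures of $A$ and $B$. For $\alpha>k/2$, hypercontractivity gives the upper bound. The hardest case is $k=3$, $\alpha=3/2$. There we iterate the obstacle decomposition, and then cut each of the resulting potentials along its own dyadic level sets. This serves as a dimension-free Whitney decomposition. For necessity we construct extremal functions that can be superposed without cancellation. When $k\ge1$, some of them depend on two variables.

Section \ref{S:spaces} collects background material. The upper bounds are proved in Section \ref{S:key}. The reduction principle and the optimal spaces are the subject of Section \ref{S:red}, and Section \ref{S:ex} applies them to classical spaces.

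\section{Function spaces and the semigroup}\label{S:spaces}

The constants implied by $\lesssim$ and $\approx$, and those called $C$, depend only on $k$ and $\alpha$ unless we say otherwise. We write $\|\cdot\|_p$ for the norm of $L^p\RG$, $p'=p/(p-1)$, and $\mv(f)=\int f\dg$.

\head{Rearrangement-invariant spaces}
We use the definitions of \cite{BS}, which include the Fatou property. The decreasing rearrangement of $f$ is $f^*$, and $X'$ is the associate space of $X$. The same letter denotes a space over $\RG$ and its representation space over $(0,1)$. Let $\DD$ be the cone of nonnegative, nonincreasing, right-continuous functions on $(0,1)$. Recall that $L^\infty\to X\to L^1$, that $\|f-\mv(f)\|_X\le2\|f\|_X$, and that
\begin{equation}\label{dual}
\|f\|_X=\sup\Big\{\int_0^1f^*h\,ds:\ h\in\DD,\ \|h\|_{X'}\le1\Big\}.
\end{equation}
By the Hardy--Littlewood--P\'olya principle, $\|f\|_X\le\|g\|_X$ if $\int_0^sf^*\le\int_0^sg^*$ for every $s$.

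Every $g\in\DD$ has the form $g=\int\chi_{(0,a)}\,d\nu_g(a)$ for a measure $\nu_g$ on $(0,1]$. If $g=f^*$, then $\nu_g$ is the image of Lebesgue measure on $(0,\|f\|_\infty)$ under $\lambda\mapsto\gamma_n(|f|>\lambda)$.

\head{The Ornstein--Uhlenbeck semigroup}
See \cite{Bog} for the following facts. The operator $N=-\mathcal L$ is self-adjoint in $L^2\RG$, with domain $W^{2,2}\RG$ and eigenvalues $0,1,2,\dots$. Its eigenfunctions are the Hermite polynomials. Throughout, $\varrho=e^{-t}$. The semigroup $P_t=e^{-tN}$ is given by
\[
P_tf(x)=\int f\big(\varrho x+\sqrt{1-\varrho^2}\,y\big)\dg(y).
\]
It acts on tensors componentwise, and
\begin{equation}\label{basic}
\nabla P_t=\varrho P_t\nabla,\qquad \|\nabla^ku\|_2\le\|N^{k/2}u\|_2,\qquad
P_te^{i\omega\cdot x}=e^{i\varrho\,\omega\cdot x-(1-\varrho^2)|\omega|^2/2}.
\end{equation}
Nelson's hypercontractivity theorem \cite{Nel} states that
\begin{equation}\label{hyp}
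\|P_tf\|_r\le\|f\|_p\qquad\text{if } 0<r-1\le e^{2t}(p-1).
\end{equation}
The contraction of $\nabla^kP_tf(x)$ with a symmetric unit tensor equals
$(e^{2t}-1)^{-k/2}\int f(\varrho x+\sqrt{1-\varrho^2}\,y)Q(y)\dg(y)$,
where $NQ=kQ$ and $\|Q\|_2^2=k!$. By \eqref{hyp}, $\|Q\|_q\le q^{k/2}\|Q\|_2$ for $q\ge2$. Hence
\begin{equation}\label{smooth}
|\nabla^kP_tf|\lesssim\Big(\frac q{e^{2t}-1}\Big)^{k/2}\big(P_t|f|^p\big)^{1/p}\qquad\text{for } q\ge2,\ p=q'.
\end{equation}

\head{Negative powers}
On $L^2\RG$ we define $N^{-\alpha}$ spectrally, and let it vanish on constants. If $\alpha\ge k/2$, then $T=\nabla^kN^{-\alpha}$ is a contraction in $L^2$, and
\begin{equation}\label{rep}
Tf=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\nabla^kP_t(f-\mv(f))\,dt
\end{equation}
as an improper integral in $L^2$. For $f\in L^1\RG$, let $f_j=\max\{-j,\min\{f,j\}\}$. We define $N^{-\alpha}f$ as the limit of $N^{-\alpha}f_j$ in $L^1\RG$, when this limit exists. If $\alpha=1$ and $\mv(f)=0$, the limit is the generalized solution of $\mathcal Lu=-f$ in the sense of \cite[Section 3]{CMP}.

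\section{The one-dimensional operator and key estimates}\label{S:key}

In this section $n\ge1$, $\alpha>0$ and $\sigma=\alpha-k/2\ge0$. For $0<r\le s\le1$ and $i=1,2$ we define $\Omega_i(r,s)$ and $\kappa_i(r,s)$ as follows. If $k=0$, then
\[
\Omega_i=\tau^\alpha,\qquad \kappa_i=\frac{\tau^{\alpha-1}}{s\ell(s)},\qquad\text{where }
\tau=\tau(r,s)=\log\frac{1+\ell(r)}{\ell(s)}=\log\Big(1+\frac{\ell(r/s)}{\ell(s)}\Big).
\]
If $k\ge1$, then
\[
\Omega_i=\frac{\ell(r/s)^{\mu_i}}{\ell(r)^\sigma},\qquad
\kappa_i=\frac{\ell(r/s)^{\mu_i-1}}{s\,\ell(r)^\sigma},\qquad\text{where }
(\mu_1,\mu_2)=\begin{cases}(\alpha,\sigma)&\text{if }\sigma>0,\\ (\max\{\alpha,1\},1)&\text{if }\sigma=0.\end{cases}
\]
For $g\ge0$ on $(0,1)$, set
\begin{equation}\label{S}
Sg(s)=\int_0^s\kappa_1(r,s)g(r)\,dr+\int_s^1\kappa_2(s,r)g(r)\,dr .
\end{equation}
The adjoint $S'$ is obtained by exchanging $\kappa_1$ and $\kappa_2$. Finally, let
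\[
K(a,b)=\begin{cases}a\,\Omega_1(a,b)&\text{if }0<a\le b\le1,\\ b\,\Omega_2(b,a)&\text{if }0<b\le a\le1.\end{cases}
\]

\begin{theorem}[Rearrangement estimates]\label{T:key}
Let $T=\nabla^kN^{-\alpha}$. If $\gamma_n(A)=a>0$, $\gamma_n(B)=b>0$ and $|f|\le\chi_A$, then
\begin{equation}\label{sets}
\int_B|Tf|\dg\lesssim K(a,b).
\end{equation}
Moreover, for every bounded $f$ and every measurable $H$,
\begin{equation}\label{rearr}
\int|Tf|\,|H|\dg\lesssim\int_0^1H^*\,Sf^*\,ds .
\end{equation}
\end{theorem}

The proof needs five lemmas. The first one relates $S$ to $K$.

\begin{lemma}\label{L:S}
One has $K(a,b)\approx K(a',b')$ if $a\approx a'$ and $b\approx b'$. If $g,h\in\DD$, then $(Sg)^*\approx Sg$ and $(S'h)^*\approx S'h$ a.e., and
\begin{equation}\label{SK}
\int_0^1h\,Sg\,ds\approx\iint K(a,b)\,d\nu_g(a)\,d\nu_h(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(r,s)$ be one of the functions $\Omega_i(r,s)$ and $s\kappa_i(r,s)$. Then $F(s,s)\approx\ell(s)^{-\sigma}$. Since $\ell(\delta s)\le\ell(\delta)\ell(s)$, and $\log(1+\lambda z)\le\lambda\log(1+z)$ for $\lambda\ge1$, we have
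\begin{equation}\label{slow}
F(r,s)\lesssim\ell(\delta)^CF(r',s')\qquad\text{if } r/r',\,s/s'\in[\delta,1/\delta].
\end{equation}
This gives the first assertion. It also shows that $\int_0^aF(r,s)\,dr\approx aF(a,s)$ for $a\le s$, and that $\kappa_i(r,s')\lesssim\kappa_i(r,s)$ for $s\le s'$. As $\kappa_i$ is a constant multiple of $\partial_s\Omega_i$, we obtain
\[
S\chi_{(0,a)}(s)\approx\begin{cases}\Omega_2(s,a)&\text{if }s\le a,\\ a\,\kappa_1(a,s)&\text{if }s\ge a,\end{cases}
\qquad\text{and}\qquad \int_0^bS\chi_{(0,a)}\,ds\approx K(a,b).
\]
This proves \eqref{SK}. Each $\Omega_i$ is nonincreasing in its first variable; for $k\ge1$ this holds because $\mu_i\ge\sigma$. Thus $S\chi_{(0,a)}(s')\lesssim S\chi_{(0,a)}(s)$ for $s\le s'$. Integration in $\nu_g$ gives the same property for $Sg$, whence $(Sg)^*\approx Sg$. The argument for $S'$ is identical.
\end{proof}

The other lemmas serve the critical case $\sigma=0$, in which $T=R_k=\nabla^kN^{-k/2}$. The next proof combines a conditional form of the Gaussian variance expansion (see \cite{HK}) with a martingale argument of Garsia \cite{Gar}. For odd $k$, Pisier's transference method \cite{Pis} is another way to approach this bound.

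\begin{lemma}\label{L:large}
If $k\ge1$ and $2\le p<\infty$, then $\|R_kf\|_p\lesssim p\|f\|_p$.
\end{lemma}

\begin{proof}
We may assume that $p>2$ and that $f$ is a polynomial. Let $(W_s)_{0\le s\le1}$ be a Brownian motion in $\R^n$, with filtration $(\FF_s)$. Put $F^j_s=\E[\nabla^jf(W_1)\mid\FF_s]$, so that $dF^j_s=F^{j+1}_s\,dW_s$. By It\^o's formula, the process
\[
\sum_{j=0}^k\frac{(1-s)^j}{j!}|F^j_s|^2-I_s,\qquad\text{where } I_s=\frac1{k!}\int_0^s(1-r)^k|F_r^{k+1}|^2\,dr,
\]
is a martingale. Therefore
\begin{equation}\label{cond}
\E[I_1-I_s\mid\FF_s]\le\E[f(W_1)^2\mid\FF_s]\qquad\text{and}\qquad|F_0^k|\lesssim\|f\|_2 .
\end{equation}
Let $\psi(s)=\Gamma(k/2)^{-1}\int_0^{\log(1/s)}t^{k/2-1}e^{-kt}\,dt$ and $M_s=\int_0^s\psi\,dF^k$. An integration by parts gives
\[
\psi(0)F_0^k+M_1=\frac1{\Gamma(k/2)}\int_0^\infty t^{k/2-1}e^{-kt}F^k_{e^{-t}}\,dt .
\]
Since $\E[F^k_{e^{-t}}\mid W_1]=(P_t\nabla^kf)(W_1)$, the conditional expectation of the right-hand side given $W_1$ is $R_kf(W_1)$. It remains to estimate $M_1$.

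We have $\psi(s)^2\lesssim(1-s)^k$, so that $d\langle M\rangle\lesssim dI$. Put $U_s=\sup_{r\le s}|M_r|^{p-2}$. By It\^o's formula and \eqref{cond},
\[
\E|M_1|^p\lesssim p^2\,\E\int_0^1U_s\,dI_s=p^2\,\E\int_0^1(I_1-I_s)\,dU_s\le p^2\,\E\big[f(W_1)^2U_1\big].
\]
Doob's inequality gives $\E\sup_s|M_s|^p\le4\,\E|M_1|^p$. Hence $(\E|M_1|^p)^{2/p}\lesssim p^2\|f\|_p^2$, by H\"older's inequality.
\end{proof}

The following obstacle decomposition is known. It is used in \cite{CCLZ}, after \cite{OSS}, and \cite{BHV} traces it to Br\'ezis and Strauss. We include a short proof.

\begin{lemma}\label{L:obst}
Let $f\ge0$ be bounded, with $0<\mv(f)<\lambda$. Then $f=g+Nv$, where $0\le g\le\lambda$, $\mv(g)=\mv(f)$, $0\le v\in W^{2,2}\RG$ and $\gamma_n(v>0)\le\mv(f)/\lambda$.
\end{lemma}

\begin{proof}
Let $g$ minimize $\|N^{-1/2}(f-g)\|_2$ over the weakly compact convex set $\{0\le g\le\lambda,\ \mv(g)=\mv(f)\}$, and put $u=N^{-1}(f-g)$. The first variation shows that $g$ maximizes $\tilde g\mapsto\int u\tilde g\dg$ over this set. So there is $c\in\R$ such that $g=\lambda$ a.e.\ on $\{u>c\}$ and $g=0$ a.e.\ on $\{u<c\}$. Let $v=u-c$. Then $\lambda\gamma_n(v>0)\le\mv(f)$, and
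$-\|\nabla v_-\|_2^2=\int v_-Nv\dg=\int v_-f\dg\ge0$.
Thus $v_-$ is constant. It vanishes because $g\not\equiv0$.
\end{proof}

Next comes an off-diagonal estimate, in which a cut-off function takes the place of a distance.

\begin{lemma}\label{L:off}
Let $V$ be a tensor field in $L^2\RG$. Let $0\le w\in W^{2,2}\RG$ satisfy $w\ge1$ a.e.\ on $\{V\ne0\}$. Then, for all $t>0$,
\[
\int_{\{w=0\}}|\nabla P_tV|\dg\le\|V\|_2\big(\|Nw\|_1+\|\nabla^2w\|_1\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $V_i$ be a component of $V$, let $\omega$ be a unit vector, and write $z=\varrho x+\sqrt{1-\varrho^2}\,y$. Gaussian integration by parts gives
\begin{gather*}
\partial_\omega P_tV_i(x)=\frac{\varrho}{\sqrt{1-\varrho^2}}\int V_i(z)\,(y\cdot\omega)\dg(y),\\
\int w(z)(y\cdot\omega)^2\dg(y)=P_tw(x)+(1-\varrho^2)P_t\partial_\omega^2w(x).
\end{gather*}
Use $|V_i|\le|V_i|\sqrt w$ and the Cauchy--Schwarz inequality, maximize in $\omega$, and sum in $i$. This yields
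\[
|\nabla P_tV|^2\le P_t|V|^2\,\big(t^{-1}P_tw+P_t|\nabla^2w|\big).
\]
Now $\int_{\{w=0\}}P_tw\dg\le\|P_tw-w\|_1\le t\|Nw\|_1$. A second use of the Cauchy--Schwarz inequality ends the proof.
\end{proof}

The last lemma is the main step. It treats $Nv$ as an atom. Atoms of a related kind, supported in balls, occur in the Hardy space of \cite{Bru}.

\begin{lemma}\label{L:atom}
Let $0\le v\in W^{2,2}\RG$, $|Nv|\le1$ and $\gamma_n(v>0)\le a\le b=\gamma_n(B)$. Then
\[
\int_B|R_kNv|\dg\lesssim a\,\ell(a/b)^{k/2-1}\qquad\text{for }k=2,3.
\]
\end{lemma}

\begin{proof}
The functions $\nabla v$, $\nabla^2v$ and $Nv$ vanish a.e.\ outside $E=\{v>0\}$. Hence $\|\nabla^2v\|_2^2\le\|Nv\|_2^2\le a$ and $\|\nabla^2v\|_1\le a$. This is the case $k=2$. Let $k=3$, $q=1+\ell(a/b)$ and $p=q'$.

\step{Step 1: decomposition of $v$}
By \eqref{smooth}, $\nabla v=\int_0^\infty\nabla P_tNv\,dt$ is bounded. So $\tilde v=P_tv+t$ is smooth and bounded away from zero, and has bounded first and second derivatives. Testing $N\tilde v$ against $|\nabla\tilde v|^2/\tilde v$, we find
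\[
\int\frac{|\nabla\tilde v|^4}{\tilde v^2}\dg=\int\frac{2\nabla^2\tilde v(\nabla\tilde v,\nabla\tilde v)-|\nabla\tilde v|^2N\tilde v}{\tilde v}\dg .
\]
Thus $\||\nabla\tilde v|^2/\tilde v\|_2\le3\|Nv\|_2$, a Gaussian version of an inequality of Lions and Villani \cite{LV}. Let $t\to0$. By Fatou's lemma, the function
\[
\Xi=\big(1+|\nabla^2v|+|\nabla v|^2/v\big)\chi_E
\]
satisfies $\|\Xi\|_2^2\lesssim a$. For $j\in\mathbb Z$, put $E_j=\{2^{j-2}<v<2^{j+2}\}$ and $a_j=\int_{E_j}\Xi^2\dg$. Then $\gamma_n(E_j)\le\int_{E_j}\Xi\dg\le a_j$ and $\sum_ja_j\lesssim a$.

Fix nonnegative $\eta\in C_c^\infty(\frac12,2)$ and $\zeta\in C_c^\infty(\frac14,4)$ such that $\sum_j\eta(2^{-j}r)=1$ for $r>0$, and $\zeta=1$ on $[\frac12,2]$. Set $v_j=v\,\eta(2^{-j}v)$ and $w_j=\zeta(2^{-j}v)$. By the chain rule,
\begin{equation}\label{pieces}
|\nabla^2v_j|+|Nv_j|\lesssim\Xi\chi_{E_j},\qquad|\nabla^2w_j|+|Nw_j|\lesssim2^{-j}\Xi\chi_{E_j}.
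\end{equation}
In particular, $\sum_jNv_j=Nv$ in $L^2$. It is therefore enough to estimate $\sum_jR_3Nv_j$ uniformly over finite sets of indices. For $0<L\le\infty$, define
\[
Q_Lu=\int_0^Lt^{-1/2}\nabla^3(P_{2t}-P_{3t})u\,dt .
\]
By \eqref{basic} and the spectral theorem, $\|Q_Lu\|_2\lesssim\|Nu\|_2$, and $Q_\infty$ is a positive multiple of $R_3N$. We split $Q_\infty v_j$ at the time $L_j=2^jq$.

\step{Step 2: short times}
The $L^2$ bound gives $\int_{E_j}|Q_{L_j}v_j|\dg\lesssim a_j$. Outside $E_j$, apply Lemma \ref{L:off} with $V=\nabla^2v_j$ and $w=w_j$. By \eqref{pieces},
\[
\int_{\R^n\setminus E_j}|\nabla^3P_tv_j|\dg\lesssim2^{-j/2}a_j\qquad\text{for all }t>0.
\]
Hence $\|Q_{L_j}v_j\|_1\lesssim q^{1/2}a_j$, and $\sum_j\|Q_{L_j}v_j\|_1\lesssim q^{1/2}a$.

\step{Step 3: long times}
Let $h_t=\sum_{j:\,L_j<t}v_j$, so that $0\le h_t\le v\chi_{\{v<2t/q\}}$. Put $G_t=t^{1/2}\nabla^3P_th_t$ and $\Pi_t=e^{-t(N+3)}-e^{-2t(N+3)}$. Then
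\[
U:=\sum_j(Q_\infty-Q_{L_j})v_j=\int_0^\infty\Pi_tG_t\,\frac{dt}t .
\]
For any family of tensor fields $G_t$, and uniformly in $1\le p\le2$,
\begin{equation}\label{besov}
\Big\|\int_0^\infty\Pi_tG_t\,\frac{dt}t\Big\|_p\lesssim\Big(\int_0^\infty\|G_t\|_p^p\,\frac{dt}t\Big)^{1/p}.
\end{equation}
Indeed, for $p=1$ this holds since $\|\Pi_tV\|_1\le2\|V\|_1$. For $p=2$ it is dual to the spectral identity $\int_0^\infty\|\Pi_tV\|_2^2\,dt/t=C\|V\|_2^2$. The Riesz--Thorin theorem for Hilbert-valued functions gives the rest.

By \eqref{smooth}, $\|G_t\|_p\lesssim q^{3/2}t^{-1}\|h_t\|_p$. Also,
\[
\int_0^\infty\frac{\|h_t\|_p^p}{t^{p+1}}\,dt\le\int_Ev^p\int_{qv/2}^\infty\frac{dt}{t^{p+1}}\dg\le\Big(\frac2q\Big)^pa .
\]
Thus $\|U\|_p\lesssim q^{1/2}a^{1/p}$, and $\int_B|U|\dg\lesssim q^{1/2}a\,(b/a)^{1/q}\le e\,q^{1/2}a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:key}]
For any fixed $k$ and $\alpha$, inequality \eqref{sets} implies \eqref{rearr}. To see this, write
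\begin{equation}\label{layer}
f=\int_0^\infty\sgn(f)\chi_{\{|f|>\lambda\}}\,d\lambda,\qquad|H|=\int_0^\infty\chi_{\{|H|>\lambda\}}\,d\lambda,
\end{equation}
apply \eqref{sets} to each pair of layers, and use \eqref{SK}. We now prove \eqref{sets}.

Set $d=\min\{a,b\}$, $d'=\max\{a,b\}$, $\theta=\ell(d/d')/\ell(d)\le1$, $\bar t=\min\{t,1\}$ and $m(t)=\int_BP_t\chi_A\dg$. By \eqref{hyp} with $p=1+e^{-t}$ and $r=p'$,
\[
m(t)\le(ab)^{1/(1+e^{-t})}\le(dd')^{1/2}d^{\,\bar t/8}\le d\exp\Big(-\ell(d/d')\Big(\frac{\bar t}{8\theta}-\frac12\Big)\Big).
\]
Since $m(t)\le d$ and $\ell\ge1$, it follows that
\begin{equation}\label{mt}
m(t)\le2d\,e^{-\bar t/(8\theta)}.
\end{equation}

\step{Case 1: $k\ge1$ and $\sigma>0$}
Take $q=1+\ell(d/b)$ and $p=q'$. By H\"older's inequality,
\[
\int_B(P_t\chi_A)^{1/p}\dg\le b^{1/q}m(t)^{1/p}\le e\,d\,(m(t)/d)^{1/2}.
\]
Hence \eqref{smooth}, \eqref{rep} and \eqref{mt} give
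\[
\int_B|Tf|\dg\lesssim d\,q^{k/2}\int_0^\infty\frac{t^{\alpha-1}e^{-\bar t/(16\theta)}}{(e^{2t}-1)^{k/2}}\,dt\lesssim d\,\ell(d/b)^{k/2}\theta^\sigma=K(a,b).
\]

\step{Case 2: $k=0$}
As $T$ is self-adjoint and $K$ is symmetric, we may assume that $a\le b$. Write $\tau=\tau(a,b)$, and note that $\tau\ge\theta/2$ and $\tau\ge1/(2\ell(b))$. Let $t_1=\frac12\log\ell(a)$ and $p=1+1/\ell(a)$, so that $\|\chi_A\|_p\le ea$. For $t\le t_1$, inequality \eqref{hyp} with $r=1+e^{2t}/\ell(a)\le2$ gives
\[
m(t)\le ea\,b^{1-1/r}\lesssim a\exp\big(-\tfrac12e^{2t-\tau}\big).
\]
The geometric mean of this bound and \eqref{mt} leads to
\[
\int_0^{t_1}t^{\alpha-1}m(t)\,dt\lesssim a\theta^\alpha+a\,e^{-1/(16\theta)}(1+\tau)^\alpha\lesssim a\,\theta^\alpha(1+\tau)^\alpha\lesssim a\tau^\alpha .
\]
The quantity $\int_B|P_t(f-\mv(f))|\dg$ is at most $m(t)+ab$. For $t\ge t_1$ it is also at most $\sqrt b\,e^{t_1-t}\|P_{t_1}f\|_2\le e^{1+t_1-t}a\sqrt b$. Since $t_1\le\tau+\ell(b)$, we conclude from \eqref{rep} that
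\[
\int_B|Tf|\dg\lesssim a\tau^\alpha+a\sqrt b\,(\tau+\ell(b))^\alpha\lesssim a\tau^\alpha+a\,\ell(b)^{-\alpha}\lesssim K(a,b).
\]

\step{Case 3: $\sigma=0$ and $b\le a$}
Lemma \ref{L:large}, with $p=1+\ell(b/a)$, gives $\int_B|R_kf|\dg\lesssim p\,b\,(a/b)^{1/p}\lesssim K(a,b)$.

\step{Case 4: $\sigma=0$, $a\le b$ and $k\in\{2,3\}$}
We may assume that $0\le f\not\equiv0$. If $b\le4a$, the $L^2$ bound suffices. Otherwise, choose an integer $L\ge1$ with $b/4<2^La\le b/2$. Apply Lemma \ref{L:obst} successively with $\lambda=2^{-1},\dots,2^{-L}$, first to $f$ and then each time to the function $g$ just obtained. We get
\[
f=g+\sum_{i=1}^LNv_i,\qquad v_i\ge0,\quad|Nv_i|\le2^{1-i},\quad\gamma_n(v_i>0)\le2^ia,
\]
with $0\le g\le2^{-L}$ and $\mv(g)\le a$. Then $\int_B|R_kg|\dg\le(2^{-L}ab)^{1/2}\le2a$. By Lemma \ref{L:atom}, each $Nv_i$ contributes at most $Ca\,\ell(a/b)^{k/2-1}$. Since $L\lesssim\ell(a/b)$, inequality \eqref{sets} follows.

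\step{Case 5: $\sigma=0$, $a\le b$ and $k\notin\{2,3\}$}
It suffices to prove that
\begin{equation}\label{small}
\|R_kf\|_p\lesssim(p')^{\max\{1,k/2\}}\|f\|_p\qquad\text{for }1<p\le2,
\end{equation}
and then to take $p'=1+\ell(a/b)$ in H\"older's inequality. For $k=1$, inequality \eqref{small} is a theorem of Arcozzi \cite{Arc}; see also \cite{LC}. For $k=2,3$ it follows from \eqref{rearr}, which is now proved for these orders. Indeed, when $\sigma=0$, Minkowski's inequality gives
\begin{equation}\label{SLp}
\|S\|_{L^p\to L^p}\le\int_0^1\ell(r)^{\mu_1-1}r^{-1/p}\,dr+p\approx(p')^{\mu_1}+p\qquad\text{for }1<p<\infty .
\end{equation}
For larger $k$ we iterate, as in \cite{CCLZ}. The bound for $R_2$ extends to tensor fields $(V_i)$: apply it to $\sum_i\varepsilon_iV_i$ with random signs $\varepsilon_i$, and use Khintchine's inequality in Hilbert space. On Hermite polynomials one checks that $R_{k+2}=R_2\,(\mathrm{Id}-k(N+k)^{-1})\,R_k$. The middle factor has norm at most $2$ in $L^p$. So \eqref{small} passes from $k\ge2$ to $k+2$.
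\end{proof}

\section{Reduction principle, and optimal target and domain spaces}\label{S:red}

The following theorem is our main result.

\begin{theorem}[Reduction principle]\label{T:red}
Let $k\ge0$ be an integer, let $\alpha>0$ satisfy $\alpha\ge k/2$, and let $S$ be given by \eqref{S}. Assume that $n\ge2$ or $k=0$. For rearrangement-invariant spaces $X$ and $Y$, statements {\rm(i)} and {\rm(ii)} below are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $c_1$ such that, for every $f\in X\RG$ with $\mv(f)=0$, the function $u=N^{-\alpha}f$ exists, belongs to $W^{k,1}\RG$, and satisfies
\[
\|\nabla^ku\|_{Y\RG}\le c_1\|f\|_{X\RG}.
\]
\item[(ii)] There is a constant $c_2$ such that $\|Sg\|_{Y(0,1)}\le c_2\|g\|_{X(0,1)}$ for every $g\in\DD$.
\end{enumerate}
The best constants satisfy $c_1\approx c_2$, with factors depending only on $k$ and $\alpha$. To deduce {\rm(ii)}, it suffices to know {\rm(i)} for bounded $f$. Statement {\rm(ii)} implies {\rm(i)} for every $n\ge1$.
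\end{theorem}

For $k=0$ and $\alpha=1$, the kernel of $S$ is nonincreasing in $r$, so that $Sg\le Sg^*$. Means and medians are interchangeable by \cite[Lemma 2.2]{CMP}. This case is therefore \cite[Theorem 4.1]{CMP}. The range of $\alpha$ cannot be enlarged.

\begin{proposition}\label{P:range}
If $0<\alpha<k/2$, then {\rm(i)} fails for all $X$, $Y$ and $n$.
\end{proposition}

\begin{theorem}[Optimal target and domain]\label{T:opt}
Let $k$, $\alpha$ and $n$ be as in Theorem \ref{T:red}.
\begin{enumerate}
\item[(a)] Let $X$ be given. If $S'1\in X'$, then $h\mapsto\|S'h^*\|_{X'}$ is equivalent to a rearrangement-invariant norm, whose associate norm defines the smallest $Y$ for which {\rm(i)} holds. If $S'1\notin X'$, then {\rm(i)} holds for no $Y$.
\item[(b)] Let $Y$ be given. If $S1\in Y$, then $g\mapsto\|Sg^*\|_Y$ is equivalent to a rearrangement-invariant norm, which defines the largest $X$ for which {\rm(i)} holds. If $S1\notin Y$, then {\rm(i)} holds for no $X$.
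\end{enumerate}
\end{theorem}

The necessity of (ii) rests on a converse to \eqref{sets}, in which the data depend only on $a$ and the test functions only on $b$. Call a function $J$ on $(0,1]^2$ a \emph{test kernel} if
\[
J(a,b)=\operatorname{Re}\int H_b\,DN^{-\alpha}f_a\dg,
\]
where $D$ is a differential operator with constant coefficients such that $|Du|\lesssim|\nabla^ku|$, and the complex-valued functions $f_a$ and $H_b$ satisfy
\[
\|f_a\|_\infty\lesssim1,\qquad\|f_a\|_1\lesssim a,\qquad\|H_b\|_\infty\lesssim1,\qquad\|H_b\|_1\lesssim b .
\]

\begin{lemma}\label{L:test}
If $n\ge2$ or $k=0$, then $K$ is bounded above by a sum of at most three test kernels.
\end{lemma}

\begin{proof}
It suffices to consider $a,b\le\varepsilon$, with $\varepsilon=\varepsilon(k,\alpha)$ small. Indeed, one can then pass to $J(\varepsilon a,\varepsilon b)$, by Lemma \ref{L:S}. Let $\phi$ be the density of $\gamma_1$, and put
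\[
\Phi(\xi)=\int_\xi^\infty\phi(z)\,dz,\qquad\Psi(\xi)=\int_\xi^\infty\frac{\phi(z)}z\,dz .
\]
For $\xi\ge1$ one has $\Phi(\xi)\approx\phi(\xi)/\xi$ and $\Psi(\xi)\approx\phi(\xi)/\xi^2$. Thus both $F=\Phi$ and $F=\Psi$ satisfy $-F'(\xi)/F(\xi)\approx\xi$, and
\begin{equation}\label{tails}
\ell(F(\xi))\approx\xi^2,\qquad\ell\big(F(\xi)/F(\eta)\big)\approx1+\xi^2-\eta^2\qquad\text{for }1\le\eta\le\xi .
\end{equation}
Let $Z,Z'$ be independent standard normal variables, and $Z_t=\varrho Z+\sqrt{1-\varrho^2}\,Z'$. Set $K_0(a,b)=K(a,\min\{a,b\})$.

\step{Step 1: half-spaces}
Write $a=\Phi(\xi)$ and $b=\Phi(\eta)$. Let $J_1$ be the test kernel given by $f_a=\chi_{\{x_1>\xi\}}$, $H_b=\chi_{\{x_1>\eta\}}$ and $D=\partial_1^k$. If $k=0$, then
\[
J_1(a,b)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\big(\PP(Z>\xi,\,Z_t>\eta)-ab\big)\,dt .
\]
The integrand is nonnegative, because $P_tf_a$ and $H_b$ are nondecreasing functions of $x_1$. By symmetry, assume that $\eta\le\xi$. The event $\{Z>\xi+1/\xi,\ Z'>0\}$ has probability $\approx a$. On it, $Z_t>\eta$ for $t\le\log\frac{\xi+1/\xi}\eta$. By \eqref{tails}, this time is $\gtrsim\tau(a,b)$. As $b\le\varepsilon$, we get $J_1\gtrsim K$, and the case $k=0$ is complete.

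From now on $k\ge1$. We claim that
\begin{equation}\label{J1}
K\lesssim J_1+CK_0\qquad\text{unless }(k,\alpha)=(1,\tfrac12).
\end{equation}
Choose $M\ge1$ such that $(-1)^k\Phi^{(k)}(\zeta)\ge\frac12\zeta^k\Phi(\zeta)$ for $\zeta\ge\sqrt M$. Put $\xi'=\xi-M/\xi$, which exceeds $1$ if $\varepsilon$ is small. The set $\{x_1>\max\{\eta,\xi'\}\}$ has measure $\approx\min\{a,b\}$. By \eqref{sets}, its contribution to $J_1$ has modulus $\lesssim K_0$. This proves \eqref{J1} for $b\le a$, so let $\eta<\xi$.

We have $P_tf_a=\Phi(\zeta)$, where $\zeta=(\xi-\varrho x_1)/\sqrt{1-\varrho^2}$. If $0\le x_1\le\xi'$, then $\zeta^2\ge\xi^2-x_1^2\ge M$ and $\zeta/\sqrt{1-\varrho^2}\ge\xi/2$. Hence $\partial_1^kP_tf_a\gtrsim(\varrho\xi)^kP_tf_a$ there, for every $t>0$. The contribution of $\{\eta<x_1\le\xi'\}$ to $J_1$ is therefore at least a constant times
\begin{equation}\label{strip}
\xi^k\int_0^1t^{\alpha-1}\,\PP(Z>\xi,\ \eta<Z_t\le\xi')\,dt .
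\end{equation}
Let $t_*=\min\{1,\log(\xi/\eta)\}$. The event $\{\xi<Z<\xi+1/\xi,\ 0<Z'<1\}$ has probability $\approx a$. On it, for $t\le t_*$,
\[
\eta<Z_t\le\xi-t\xi/2+1/\xi+\sqrt{2t}.
\]
The right-hand side is at most $\xi'$ if $t\ge M'/\xi^2$, where $M'$ depends only on $M$. Thus \eqref{strip} is $\gtrsim a\xi^k\big(t_*^\alpha-(M'/\xi^2)^\alpha\big)_+$. Since $\mu_1=\alpha$, relations \eqref{tails} give $K(a,b)\approx a\xi^k(t_*^\alpha+\xi^{-2\alpha})$ and $K_0(a,b)\approx a\xi^{k-2\alpha}$. This proves \eqref{J1}.

\step{Step 2: oscillation in a second variable}
Now write $a=\Psi(\xi)$ and $b=\Psi(\eta)$. For $z\ge\xi$, let $w(z)=\sqrt{1+z^2-\xi^2}/z$. This function is nondecreasing, and $1/z\le w(z)\le1$. Let $J_2$ be given by $D=(-i\partial_2)^k$ and
\[
f_a=\chi_{\{x_1>\xi\}}\Big(1-\frac{ix_2}{w(x_1)}\Big)^{-2},\qquad H_b=\chi_{\{x_1>\eta\}}\,e^{-(x_1^2-1)x_2^2/2}.
\]
Both functions are bounded by $1$. Also, $\|H_b\|_1=b$ and $\|f_a\|_1\lesssim\int_\xi^\infty w\phi\,dz\lesssim\phi(\xi)/\xi^2\approx a$. We have
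\[
(1-iy)^{-2}=\int_0^\infty\lambda e^{-\lambda}e^{i\lambda y}\,d\lambda,\qquad
\int e^{i\lambda y-(z^2-1)y^2/2}\,d\gamma_1(y)=\frac1z\,e^{-\lambda^2/(2z^2)}.
\]
Put $z_t=\varrho z+\sqrt{1-\varrho^2}\,Z'$. By \eqref{basic} and \eqref{rep},
\[
J_2(a,b)=\frac1{\Gamma(\alpha)}\int_\eta^\infty\frac{\phi(z)}z\int_0^\infty t^{\alpha-1}\Theta(z,t)\,dt\,dz,
\]
where
\[
\Theta(z,t)=\E\bigg[\chi_{\{z_t>\xi\}}\int_0^\infty\lambda e^{-\lambda}\Big(\frac{\varrho\lambda}{w(z_t)}\Big)^k\exp\Big(-\frac{\lambda^2(1-\varrho^2+\varrho^2z^{-2})}{2w(z_t)^2}\Big)d\lambda\bigg]\ge0 .
\]
Suppose that $z^2\ge\xi^2+1$, $t\le w(z)^2/8$ and $0<Z'<1$. Then $z_t\approx z$ and
\[
\tfrac14z^2w(z)^2\le z_t^2-\xi^2,\qquad1+z_t^2-\xi^2\le3z^2w(z)^2 .
\]
So $z_t>\xi$ and $w(z_t)\approx w(z)$. It follows that $\Theta(z,t)\gtrsim w(z)^{-k}$ for such $z$ and $t$, and the integral in $t$ is $\gtrsim w(z)^{2\sigma}$. With $d=\min\{a,b\}$, relations \eqref{tails} now give
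\[
J_2(a,b)\gtrsim\Psi\big(\max\{\eta,\sqrt{\xi^2+1}\}\big)\,w(\max\{\xi,\eta\})^{2\sigma}\approx d\,\Big(\frac{\ell(d/a)}{\ell(d)}\Big)^\sigma .
\]
If $\sigma>0$, the last expression is $K_0(a,b)$, and \eqref{J1} completes the proof. If $\sigma=0$, we have shown that $J_2\gtrsim\min\{a,b\}$.

\step{Step 3: local singularities}
Let $\sigma=0$, $r^2=x_1^2+x_2^2$ and $G_s=e^{-r^2/(2s^2)}$. Let $J_3$ be given by $D=(-\partial_1-i\partial_2)^k$ and
\[
f_a=\int_0^{\sqrt a}s^k(\partial_1-i\partial_2)^kG_s\,\frac{ds}s,\qquad H_b=e^{-(1/b-1)r^2/2}.
\]
These functions are admissible, since $|s^k(\partial_1-i\partial_2)^kG_s|=(r/s)^kG_s$ and $k\ge1$. Writing $G_s=\int e^{i(\omega_1x_1+\omega_2x_2)/s}\,d\gamma_2(\omega)$ and using \eqref{basic}, we find that $\Gamma(\alpha)J_3(a,b)$ equals
\[
b\int_0^{\sqrt a}\!\int_0^\infty\!\int_{\R^2}t^{k/2-1}\Big(\frac{\varrho|\omega|^2}s\Big)^k\exp\Big(-\frac{(1-\varrho^2+b\varrho^2)|\omega|^2}{2s^2}\Big)d\gamma_2(\omega)\,dt\,\frac{ds}s .
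\]
Restricting to $s\ge\sqrt b$ and $t\le s^2$ gives $J_3\gtrsim b\log_+(a/b)$. Thus $K_0\lesssim J_2+J_3$, and \eqref{J1} settles the case $k\ge2$.

Finally, let $(k,\alpha)=(1,\frac12)$. Let $J_4$ be given by $D=-\partial_1$, $f_a=e^{-x_1^2/(2a^2)}$ and $H_b=\chi_{\{0<x_1<b\}}$. With $\lambda=a^2+1-\varrho^2$, we have
\[
DP_tf_a=a\varrho^2x_1\lambda^{-3/2}e^{-\varrho^2x_1^2/(2\lambda)}.
\]
This is positive for $x_1>0$. It is $\gtrsim a/x_1^2$ if $a\le x_1\le1$ and $x_1^2/2\le t\le x_1^2$. Hence $J_4\gtrsim a\log_+(b/a)$, and $K\lesssim J_2+J_3+J_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
Assume (ii). For bounded $f$, inequality \eqref{rearr} and duality give $\|Tf\|_Y\lesssim c_2\|f\|_X$. Now let $f\in X$, with truncations $f_j$. Since $Sf^*\in Y\subset L^1$, formula \eqref{SK} with $h=1$ shows that
\[
\int_0^\infty K\big(\gamma_n(|f|>\lambda),1\big)\,d\lambda<\infty,
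\]
where $K(0,1)=0$. By \eqref{sets} and \eqref{layer}, $\|Tf_j-Tf_i\|_1$ is at most a constant times the same integral over $(i,j)$. This also holds with any $k'<k$ in place of $k$ in the definition of $T$. Indeed, $K(a,1)\ge a\ell(a)^{k/2}$, whereas the corresponding quantity for $k'$ is $a\ell(a)^{k'/2}$ if $k'\ge1$, and $a\log^\alpha(1+\ell(a))$ if $k'=0$. So $N^{-\alpha}f_j$ converges in $W^{k,1}\RG$. The Fatou property of $Y$ yields (i), with $c_1\lesssim c_2$.

Conversely, assume (i) for bounded functions. Subtracting mean values and separating real and imaginary parts, we get $\|Tf\|_Y\le4c_1\|f\|_X$ for every bounded complex $f$. Let $g,h\in\DD$ be step functions, so that $\nu_g$ and $\nu_h$ have finite support. Given a test kernel $J$, put $f=\int f_a\,d\nu_g(a)$ and $H=\int H_b\,d\nu_h(b)$. Then
\[
\int_0^sf^*\,dr\lesssim\int\min\{a,s\}\,d\nu_g(a)=\int_0^sg\,dr\qquad\text{for }0<s<1 .
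\]
Hence $\|f\|_X\lesssim\|g\|_X$, and likewise $\|H\|_{Y'}\lesssim\|h\|_{Y'}$. Therefore
\[
\iint J\,d\nu_g\,d\nu_h=\operatorname{Re}\int H\,DN^{-\alpha}f\dg\lesssim c_1\|g\|_X\|h\|_{Y'}.
\]
By Lemma \ref{L:test} and \eqref{SK}, $\int_0^1h\,Sg\,ds\lesssim c_1\|g\|_X\|h\|_{Y'}$. Monotone convergence extends this to all $g,h\in\DD$. Since $(Sg)^*\approx Sg$, formula \eqref{dual} gives (ii), with $c_2\lesssim c_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:range}]
Statement (i) would give $\|\partial_1^kN^{-\alpha}f\|_1\le c\|f\|_\infty$ for some $c$ and all bounded $f$. For $f=e^{i\lambda x_1}$ with $\lambda>0$, we have
\[
|\partial_1^kN^{-\alpha}f|=\frac{\lambda^k}{\Gamma(\alpha)}\Big|\int_0^\infty t^{\alpha-1}\varrho^ke^{i(\varrho-1)\lambda x_1-(1-\varrho^2)\lambda^2/2}\,dt\Big|.
\]
The integral over $t>1$ is exponentially small as $\lambda\to\infty$. In the rest, substitute $t=s/\lambda^2$. Dominated convergence gives $\lambda^{2\alpha-k}|\partial_1^kN^{-\alpha}f|\to1$ pointwise. By Fatou's lemma, $\|\partial_1^kN^{-\alpha}f\|_1\to\infty$, a contradiction.
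\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
We begin with (b). By Lemma \ref{L:S} and \eqref{dual},
\[
\|Sg^*\|_Y\approx\sup\Big\{\int_0^1g^*\,(S'h)^*\,ds:\ h\in\DD,\ \|h\|_{Y'}\le1\Big\}.
\]
The right-hand side is a supremum of Lorentz functionals with nonincreasing weights. So it is rearrangement invariant, monotone and sublinear, and has the Fatou property. Taking $h$ constant shows that it dominates a multiple of $\|g\|_{L^1}$. It is finite for $g=1$ exactly when $S1\in Y$, and it is then a rearrangement-invariant norm. Statement (ii) says that the norm of $X$ dominates this functional, which proves (b).

By Lemma \ref{L:S} and \eqref{dual} again, (ii) is equivalent to the inequality $\|S'h^*\|_{X'}\le c\|h\|_{Y'}$. Hence the same argument, applied to $S'$ and $X'$, identifies the largest possible $Y'$. This proves (a).
\end{proof}

\section{Embeddings in Lebesgue, Lorentz--Zygmund and exponential spaces}\label{S:ex}

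The constants in Theorem \ref{T:red} do not depend on the spaces. It therefore gives the order of the norm of every Riesz transform in Meyer's theorem.

\begin{theorem}[Riesz transforms of every order]\label{T:riesz}
If $k\ge1$, $n\ge2$ and $1<p<\infty$, then
\[
\|\nabla^kN^{-k/2}\|_{L^p\RG\to L^p\RG}\approx p+(p-1)^{-\max\{1,k/2\}},
\]
with constants depending only on $k$.
\end{theorem}

The case $k=1$ is due to \cite{Arc,LC}, and the case of even $k$ with $p\le2$ to \cite{CCLZ}.

\begin{proof}
By Theorem \ref{T:red}, it is enough to show that \eqref{SLp} is sharp on $\DD$, up to constants. First, $S1(s)\ge\log(1/s)$, and the latter function has $L^p$ norm $\approx p$. Second, if $g(s)=s^{-\beta}$ with $0<\beta<1/p$, then $Sg\ge g\int_0^1\ell(r)^{\mu_1-1}r^{-\beta}\,dr$. Let $\beta\to1/p$.
\end{proof}

Let $L^{p,q;\beta}$ be the Lorentz--Zygmund space defined by $\|s^{1/p-1/q}\ell(s)^\beta f^*(s)\|_{L^q(0,1)}$, and write $\ell\ell=1+\log\ell$. Up to equivalence, the norms of $L(\log L)^\beta$ and $L(\log\log L)^\beta$ are $\int_0^1f^*\ell^\beta\,ds$ and $\int_0^1f^*(\ell\ell)^\beta\,ds$. Those of $\exp L^{1/\beta}$ and $\exp\exp L^{1/\beta}$ are $\sup f^*\ell^{-\beta}$ and $\sup f^*(\ell\ell)^{-\beta}$. For $\beta=0$, the space $\exp L^{1/\beta}$ means $L^\infty$.

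\begin{theorem}[Optimal embeddings]\label{T:ex}
Let $k$, $\alpha$ and $n$ be as in Theorem \ref{T:red}, and let $\sigma=\alpha-k/2$. The following hold for inequality \eqref{main}, with constants independent of $n$. Optimality is meant among all rearrangement-invariant spaces.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, $1\le q\le\infty$ and $\beta\in\R$, then $X=L^{p,q;\beta}$ and $Y=L^{p,q;\beta+\sigma}$ are optimal for each other.
\item[(b)] If $\beta\ge0$, the optimal target for $X=\exp L^{1/\beta}$ is
\[
Y=\begin{cases}\exp\exp L^{1/\alpha}&\text{if }k=\beta=0,\\ \exp L^{1/(\beta+1)}&\text{if }\sigma=0,\\ \exp L^{1/\beta}&\text{otherwise.}\end{cases}
\]
\item[(c)] If $\beta\ge0$, the optimal domain for $Y=L(\log L)^\beta$ is
\[
X=\begin{cases}L(\log\log L)^\alpha&\text{if }k=\beta=0,\\ L(\log L)^{\beta+1}&\text{if }(k,\alpha)=(1,\frac12),\\ L(\log L)^{\beta+k/2}&\text{otherwise.}\end{cases}
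\]
\end{enumerate}
\end{theorem}

For $k=0$ and $p=q$, the inequality in (a) is that of \cite{BM}. Part (c), with $k=\alpha=1$ and $\beta=0$, shows that the domain $L(\log L)^{1/2}$ in \cite[Proposition 3.2]{CMP} is optimal when $n\ge2$.

\begin{proof}
In this proof, constants may also depend on $p$, $q$ and $\beta$. By \eqref{slow}, every $g\in\DD$ satisfies
\[
g(s)\lesssim\ell(s)^\sigma Sg(s)\lesssim\int_0^{1/s}\frac{(1+|\log\delta|)^C}{\max\{1,\delta\}}\,g(\delta s)\,d\delta .
\]
The dilation by $\delta$ multiplies the functional of $L^{p,q;\beta}$ by at most $\delta^{-1/p}(1+|\log\delta|)^{|\beta|}$. Minkowski's inequality thus gives $\|Sg\|_{L^{p,q;\beta+\sigma}}\approx\|g\|_{L^{p,q;\beta}}$, and the same holds for $S'$. Since $(L^{p,q;\beta})'=L^{p',q';-\beta}$, part (a) follows from Theorem \ref{T:opt}.

Next take $g=\ell^\beta$ in \eqref{S}, with $\beta\ge0$. The first integral is $\approx\ell(s)^{\beta-\sigma}$. After a change of variable, the second one equals
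\[
\ell(s)^{-\sigma}\int_1^{\ell(s)}(1+\ell(s)-y)^{\mu_2-1}y^\beta\,dy
\qquad\text{or}\qquad
(1+\ell(s))^\beta\int_{\tau(s,s)}^{\tau(s,1)}y^{\alpha-1}e^{-\beta y}\,dy,
\]
according as $k\ge1$ or $k=0$. For $k\ge1$ we obtain $S\ell^\beta\approx\ell^{\beta+\mu_2-\sigma}$, and likewise $S'\ell^\beta\approx\ell^{\beta+\mu_1-\sigma}$. For $k=0$ we have $S=S'$, $S1\approx(\ell\ell)^\alpha$, and $S\ell^\beta\approx\ell^\beta$ if $\beta>0$. When $X=\exp L^{1/\beta}$, statement (ii) holds exactly if $S\ell^\beta\in Y$. This gives (b). When $Y=L(\log L)^\beta$, we have $\|Sg^*\|_Y\approx\int_0^1g^*S'\ell^\beta\,ds$. This gives (c).
\end{proof}

\begin{example}\label{Ex}
The assumption $n\ge2$ cannot be removed from Theorem \ref{T:red}. Let $n=k=\alpha=1$. If $Nu=f$, then $u'(x)\phi(x)=\int_x^\infty f\,d\gamma_1=-\int_{-\infty}^xf\,d\gamma_1$. Hence
\[
|u'(x)|\le\frac1{\phi(x)}\int_0^{\Phi(|x|)}f^*\,ds\lesssim\|f\|_{\exp L^2}.
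\]
So \eqref{main} holds on the line with $X=\exp L^2$ and $Y=L^\infty$. For $n\ge2$, Theorem \ref{T:ex}(b) shows that the optimal target is only $\exp L^2$.
\end{example}

\end{document}
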